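\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Oldtheorem}{Theorem}
\renewcommand{\theOldtheorem}{\Alph{Oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
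\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monochromatic Diophantine pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $xy+1=z^2$ is partition regular over the positive integers with respect to $x$ and $y$. More precisely, we show that
\begin{enumerate}
\item For any partition $\N=\bigcup_{i=1}^r A_i$ and all large $N$, some $A_i$ contains at least $cN$ pairs $x<y\le N$ for which $xy+1$ is a square, where $c>0$ depends only on $r$.
\item Diophantine graphs have arbitrarily large chromatic number. Batta, Hajdu and Pongr\'acz had found one of chromatic number five.
\item Every finite partition of $X\Z[X]$ has a cell containing two distinct polynomials whose product is one less than a square.
\end{enumerate}
The proof uses an ergodic argument on a graph of rational functions, together with a polynomial van der Waerden theorem with divisibility constraints, which removes the denominators.
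\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two distinct positive integers $x,y$ form a \emph{Diophantine pair} if $xy+1$ is a perfect square. A \emph{Diophantine $m$-tuple} is a set of $m$ positive integers, any two of which form such a pair. A \emph{Diophantine graph} is a graph whose vertex set is a finite subset of $\N=\{1,2,\dots\}$ and whose edges are the Diophantine pairs in that subset. Diophantine tuples are thus the cliques of Diophantine graphs. This paper is about their chromatic numbers.

We review earlier work in Sections \ref{sec:prevD} and \ref{sec:prevQ}, and our theorems appear in Section \ref{sec:new}.

\subsection{Previous results on Diophantine pairs}\label{sec:prevD}

Fermat found the quadruple $\{1,3,8,120\}$. A long line of work on the size of Diophantine tuples, surveyed in \cite{DujellaBook}, ended with the following theorem.

\begin{Oldtheorem}[He--Togb\'e--Ziegler \cite{HTZ}]\label{th:htz}
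There is no Diophantine quintuple.
\end{Oldtheorem}

Diophantine pairs are also scarce. Dujella \cite{DujellaCount} showed that $\{1,\dots,N\}$ contains $(6/\pi^2+o(1))N\log N$ of them. Batta, Hajdu and Pongr\'acz \cite{BHP} made a systematic study of Diophantine graphs, and found that the chromatic number can exceed the largest possible clique number.

\begin{Oldtheorem}[Batta--Hajdu--Pongr\'acz \cite{BHP}]\label{th:bhp}
There is a Diophantine graph of chromatic number five.
\end{Oldtheorem}

We know of no better lower bound in the literature, and their work leaves the following question open.

\begin{question}\label{q:main}
Are the chromatic numbers of Diophantine graphs unbounded? Equivalently, if $\N=\bigcup_{i=1}^r A_i$, must one of the $A_i$ contain a Diophantine pair?
\end{question}

\subsection{Previous results on nonlinear patterns}\label{sec:prevQ}

The analogue of Question \ref{q:main} has a positive answer for several other quadratic equations.

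\begin{Oldtheorem}\label{th:squares}
For each of the following expressions, every finite partition of $\N$ has a cell containing distinct $x,y$ that make the expression a perfect square:
\begin{enumerate}
\item[(i)] $x-y$ \textup{(Furstenberg \cite{Furstenberg}, S\'ark\"ozy \cite{Sarkozy})};
\item[(ii)] $x+y$ \textup{(Khalfalah--Szemer\'edi \cite{KS})};
\item[(iii)] $x^2+y^2$ \textup{(Frantzikinakis--Klurman--Moreira \cite{FKM})}.
\end{enumerate}
\end{Oldtheorem}

In (i) and (ii) the expression is linear, so additive Fourier analysis applies. In (iii) the set of pairs is invariant under dilation, which leads to multiplicative functions. The expression $xy+1$ has neither feature.

Our pairs will come from the identity
\begin{equation}\label{eq:identity}
x\,(t^2x+2t)+1=(tx+1)^2,
\end{equation}
so they belong to the family of patterns that mix addition and multiplication. Bergelson and Moreira \cite{BM} studied such patterns in fields by means of the affine group, and Moreira obtained the following result in $\N$.

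\begin{Oldtheorem}[Moreira \cite{Moreira}]\label{th:moreira}
Let $f\in\Z[t]$ with $f(0)=0$. Every finite partition of $\N$ has a cell containing $ut$ and $u+f(t)$ for some $u,t\in\N$.
\end{Oldtheorem}

The pair $\{t^2x+2t,\,x\}$ can be written as $\{ut^2,\,u-2/t\}$. The shift is now a negative power of $t$, and $u$ need not be an integer. This places the pair outside the scope of Theorem \ref{th:moreira}.

\subsection{New results}\label{sec:new}

We answer Question \ref{q:main} in the affirmative.

\begin{theorem}\label{th:main}
For every $r\in\N$ there are $c>0$ and $N_0$ with the following property. If $\N=\bigcup_{i=1}^r A_i$ and $N\ge N_0$, then some $A_i$ contains at least $cN$ pairs $x<y\le N$ such that $xy+1$ is a perfect square. Moreover, there is a Diophantine graph of chromatic number greater than $r$.
\end{theorem}

\begin{remark}\label{rem:main}\
\begin{itemize}
\item By Dujella's count, the bound $cN$ is within a factor $O_r(\log N)$ of the total number of pairs.
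\item The density version is false. If $x\equiv y \pmod 4$ and $x$ is odd, then $xy+1\equiv 2\pmod 4$ is not a square.
\item One cannot ask that $\sqrt{xy+1}$ lie in the same cell as $x$ and $y$, as the partition into odd and even numbers shows.
\item The constant $1$ cannot be replaced by an arbitrary integer. If $n\equiv2\pmod 4$ and $x\equiv y\pmod 4$, then $xy+n$ is not a square.
\end{itemize}
\end{remark}

\begin{corollary}\label{cor:h}
Let $h\in\N$. Each of the equations $xy+h^2=z^2$ and $xy=z(z+h)$ has, for every finite partition of $\N$, a solution in positive integers with $x$ and $y$ distinct and in the same cell.
\end{corollary}

The graphs in Theorem \ref{th:main} are specializations of graphs of polynomials, and we obtain the following along the way.

\begin{theorem}\label{th:poly}
For every finite partition of $X\Z[X]$ there are $x,t\in X\Z[X]$ with $t\neq0$ such that the distinct polynomials $x$ and $t^2x+2t$ lie in the same cell.
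\end{theorem}

\subsection{Main ideas of the proofs}

Write $x=\rho/m^2$, and let $m'$ divide $m$. Then $y=(\rho+2m'm)/m'^2$ equals $t^2x+2t$ with $t=m/m'$. In the coordinates $(m,\rho)$ our pattern is therefore invariant under translation of $\rho$. The whole difficulty lies in the requirement that $m^2$ divide $\rho$. Recurrence arguments produce a highly divisible $m$, and give no control of $\rho$ modulo $m^2$.

We move to the ring $\Q[X]$ and eventually substitute a highly divisible integer for $X$. The prime $X$ then stands for all the small rational primes at once. We treat $X$ and the other primes of $\Q[X]$ by different methods.

\textbf{The prime $X$.} We first require only that $\rho/m^2$ vanish at $X=0$, and show that the resulting graph $\cG$ has infinite chromatic number. A version of Furstenberg's correspondence principle \cite{Furstenberg} turns a proper coloring into a measure preserving system. We choose a random chain $m_1\mid m_2\mid\cdots\mid m_L$, and show that the colors of the neighbors of a random vertex are nearly uncorrelated, conditionally on a suitable factor. The conditional distributions of these colors then behave like a proper coloring of a shift graph in the sense of Erd\H{o}s and Hajnal \cite{EH}, which Ramsey's theorem rules out.

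\textbf{The other primes.} We then clear the remaining denominators without lowering the chromatic number. To do this we perturb the ratios $m_i/m_{i-1}$, one index $i$ at a time. A perturbation displaces neighboring vertices by polynomial amounts, and the polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL} can keep their colors unchanged. We need a refinement of that theorem in which the square of the new ratio divides a prescribed translate of the base point. We prove it by Walters's color focusing argument \cite{Walters}. The point that makes the induction close is that the divisibility constraint is allowed to depend on the color.

The second step has two further precedents. Heath-Brown \cite{HB} constructed large sets of integers in which the difference of any two elements divides both. Davies, Keller, Kleist, Smorodinsky and Walczak \cite{DKKSW} used a constrained form of Gallai's theorem to build tangency graphs of circles with large chromatic number.

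\subsection{Outline of the article}

Section \ref{sec:background} fixes notation, and Section \ref{sec:model} introduces the graph $\cG$. In Section \ref{sec:first} we show that $\cG$ has infinite chromatic number. The van der Waerden theorem with constraints is proved in Section \ref{sec:vdw} and is used in Section \ref{sec:second} to pass from $\cG$ to polynomials. The main results are deduced in Section \ref{sec:proofs}, and Section \ref{sec:open} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Notation and convention}

Throughout, $R=\Q[X]$. A \emph{prime} is a monic irreducible element $\pi$ of $R$, and $\ord_\pi$ is the corresponding valuation, with $\ord_\pi(0)=\infty$. We abbreviate $\ord_X$ to $\ord$. For nonzero $f\in R$ we put $f^*=f/X^{\ord(f)}$. The average over a finite set $B$ is denoted by $\E_{b\in B}$.

An $r$-coloring of a graph is \emph{proper} if adjacent vertices have different colors, and the graph is \emph{$r$-colorable} if it has a proper $r$-coloring. By compactness, a graph is $r$-colorable if all its finite subgraphs are.

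\subsection{Measure preserving systems}

Let $V$ be an ideal of $R$, regarded as a countable abelian group. A \emph{$V$-system} is a probability space $(\Omega,\mu)$ with a measure preserving action of $V$. We write $T_h$, $h\in V$, for the induced isometries of $L^2(\mu;\R^r)$. The scalar product in $\R^r$ is denoted by a dot, and $\langle F,F'\rangle=\int F\cdot F'\,d\mu$.

For a subgroup $J\subset V$, let $\Pi_J$ be the conditional expectation with respect to the $J$-invariant sets. It commutes with every $T_h$, and
\begin{equation}\label{eq:proj}
\Pi_JT_h=\Pi_J\quad(h\in J),\qquad \Pi_J\Pi_I=\Pi_J\quad(I\subset J).
\end{equation}
Let $(\Xi_n)$ be a F{\o}lner sequence in $(R,+)$. For $h\in V$, the mean ergodic theorem for the action $\xi\mapsto T_{h\xi}$ states that
\begin{equation}\label{eq:met}
\E_{\xi\in\Xi_n}T_{h\xi}F\longrightarrow\Pi_{hR}F\quad\text{in }L^2(\mu;\R^r).
\end{equation}

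\subsection{Triangular maps}

Fix $d\in\N$. Let $U$ be the set of polynomials in $1+X\Z[X]$ of degree less than $d$. It is a group under multiplication modulo $X^d$. Call a map $\Phi:U^n\to U^n$ \emph{triangular} if, for each $i$, the coefficients of $X^i$ in $\Phi(b)-b$ depend only on $b$ modulo $X^i$.

For example, suppose that $\Phi$ multiplies each coordinate by a factor $1+X\alpha(b)$. Here $\alpha$, which may vary with the coordinate, is a quotient of integer polynomials in $X$ and the coordinates of $b$, and its denominator takes values in $1+X\Z[X]$. Then $\Phi$ is triangular, because $b$ modulo $X^i$ determines $\alpha(b)$ modulo $X^i$.

\begin{lemma}\label{lem:triangular}
Given $\delta>0$ and finitely many triangular maps of $U^n$, there is a finite nonempty set $B\subset U$ such that
\[
\bigl|\E_{b\in B^n}G(\Phi(b))-\E_{b\in B^n}G(b)\bigr|\le\delta
\]
for each of these maps $\Phi$ and every $G:U^n\to[-1,1]$.
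\end{lemma}

\begin{proof}
Let $B$ consist of the elements whose coefficient of $X^i$ lies in $[-S_i,S_i]$ for $1\le i<d$. For $b\in B^n$, the coefficients of $X^i$ in $\Phi(b)-b$ are bounded in terms of $S_1,\dots,S_{i-1}$. If the $S_i$ are chosen successively and large enough, then each $\Phi$ maps all but a proportion $\delta/2$ of $B^n$ into $B^n$. Triangular maps are injective, so the lemma follows.
\end{proof}

\section{A graph of rational functions}\label{sec:model}

\begin{definition}
A \emph{chain} is a tuple $\bfm=(m_1,\dots,m_k)$, $k\ge1$, of nonzero elements of $R$ whose \emph{ratios} $t_i=m_i/m_{i-1}$ lie in $XR$. Here $m_0=1$.

The vertices of $\cG$ are the pairs $v=(\bfm,\rho)$, where $\bfm=(m_1,\dots,m_k)$ is a chain, $\rho\in R$ and
\[
\ord(\rho)>2\ord(m_k).
\]
We call $k$ the \emph{depth} and $\rho$ the \emph{position} of $v$. For $1\le j<k$, the \emph{$j$-th neighbor} of $v$ is
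\[
\bigl((m_1,\dots,m_j),\ \rho+2m_jm_k\bigr).
\]
This is a vertex because $\ord(m_k)>\ord(m_j)$. The edges of $\cG$ join each vertex to these neighbors.
\end{definition}

The \emph{value} of $v$ is $x(v)=\rho/m_k^2$, a rational function vanishing at $X=0$. If $w$ is the $j$-th neighbor of $v$, then
\begin{equation}\label{eq:edge}
x(w)=t^2x(v)+2t,\qquad\text{where } t=m_k/m_j\in XR\setminus\{0\}.
\end{equation}
We say that $v$ is \emph{integral} if $m_k^2\mid\rho$, that is, if $x(v)\in XR$. For $h\in R$ we write $v+h=(\bfm,\rho+h)$. This is a vertex whenever $\ord(h)>2\ord(m_k)$, and such translations preserve adjacency.

\section{First correspondence principle and the chromatic number of \texorpdfstring{$\cG$}{G}}\label{sec:first}

The goal of this section is the following.

\begin{proposition}\label{prop:local}
The graph $\cG$ is not $r$-colorable for any $r\in\N$.
\end{proposition}

We begin by converting a coloring into a dynamical system.

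\begin{proposition}[First correspondence principle]\label{prop:corr}
Suppose that $\cG$ is $r$-colorable. Let $L\in\N$ and $V=X^{2L+1}R$. Then there is a $V$-system $(\Omega,\mu)$ with the following property. To each vertex $v$ whose chain satisfies $\ord(m_k)\le L$ one can assign a measurable function $F_v$ on $\Omega$, with values in the standard basis of $\R^r$, so that
\begin{enumerate}
\item[(i)] $T_hF_v=F_{v+h}$ for all $h\in V$;
\item[(ii)] $F_v\cdot F_w=0$ everywhere if $v$ and $w$ are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
These vertices induce a countable subgraph, on which $V$ acts by automorphisms. Let $\Omega$ be the set of its proper $r$-colorings. It is a nonempty compact metrizable space on which the abelian group $V$ acts continuously, so it carries an invariant probability measure $\mu$. Let $F_v(\omega)$ be the basis vector indexed by the color $\omega(v)$.
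\end{proof}

For the rest of this section, assume that $\cG$ is $r$-colorable. Fix a large $L$, put $K=2L+1$ and $\delta=1/L$, and take the system given by Proposition \ref{prop:corr}. All implied constants are absolute.

\subsection{A random chain}

Let $U$ be as in Lemma \ref{lem:triangular} with $d=2K$. Let $B\subset U$ and $\Xi_1,\dots,\Xi_L\subset R$ be finite sets, to be specified below. Choose
\[
b_1,\dots,b_L,b'\in B\qquad\text{and}\qquad \xi_k\in\Xi_k\quad(1\le k\le L)
\]
uniformly and independently, and put $\beta_k=X^kb_k$. Given $m_0=1,m_1,\dots,m_{k-1}$, define
\[
D_k=\Bigl(m_{k-1}\prod_{1\le i<j<k}(m_i-m_j)\Bigr)^*,\qquad I_k=X^{K+k}D_k^2R.
\]
Let $g_k\in D_k^2R$ be the polynomial of least degree with $g_k\equiv1\pmod{X^{2K}}$, and set
\begin{equation}\label{eq:mk}
m_k=g_k\beta_k+X^KD_k\xi_k.
\end{equation}
Then $m_k\equiv\beta_k\pmod{X^K}$, so $\ord(m_k)=k$. Also $D_k\mid m_k$. Hence $(m_1,\dots,m_L)$ is a chain, $D_k\mid D_{k+1}$, and $V\supset I_1\supset\dots\supset I_L$. Checking separately modulo $X^{K+k}$ and modulo $D_k^2$, we find that
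\begin{equation}\label{eq:tail}
m_lm_{l'}\equiv g_k\beta_l\beta_{l'}\pmod{I_k}\qquad(k\le l<l'\le L).
\end{equation}

We now specify $B$. Consider the following maps of $(b_1,\dots,b_L,b')\in U^{L+1}$, which leave the coordinates not mentioned unchanged. For $k<l<l'$, the first replaces $b_l$ by
\begin{equation}\label{eq:map1}
\tilde b_l=b_l\bigl(1+X^{l'-k}b_{l'}/b_k\bigr).
\end{equation}
For $i<j<k<l$, the second replaces $b_k$ and $b'$ by
\begin{equation}\label{eq:map2}
\tilde b_k=b_k(1+X^{l-i}\gamma),\qquad \tilde b'=\frac{b'-X^{j-i}b_j\gamma}{1+X^{l-i}\gamma},\qquad\text{where }\gamma=\frac{b_l-b'}{b_i-X^{j-i}b_j}.
\end{equation}
All these maps are triangular, and we let $B$ be the set that Lemma \ref{lem:triangular} provides for them. Direct calculation shows that, modulo $X^{2K}$, the map \eqref{eq:map1} satisfies
\begin{equation}\label{eq:id1}
\beta_kX^l\tilde b_l\equiv\beta_k\beta_l+\beta_l\beta_{l'},
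\end{equation}
and the map \eqref{eq:map2} satisfies
\begin{equation}\label{eq:id2}
\tilde b_k(\beta_i+X^l\tilde b')\equiv b_k(\beta_i+X^lb_l),\qquad
\tilde b_k(\beta_j+X^l\tilde b')\equiv b_k(\beta_j+X^lb').
\end{equation}

For $\ord(\rho)>2k$, write $F_k(\rho)$ for the function attached to the vertex $((m_1,\dots,m_k),\rho)$. We specify $\Xi_1,\dots,\Xi_L$ in this order. By \eqref{eq:met}, we may choose $\Xi_k$ so that
\begin{equation}\label{eq:Xi}
\bigl\|\E_{\xi\in\Xi_k}T_{h\xi}F_i(\rho)-\Pi_{hR}F_i(\rho)\bigr\|_2\le\delta
\end{equation}
whenever $i<j<k<l$, $h=2(m_i-m_j)X^KD_k$ and $\rho=2g_k\beta_k(m_i+\beta_l)$. Indeed, once $B$ and $\Xi_1,\dots,\Xi_{k-1}$ are fixed, there are only finitely many possibilities for $h$ and $F_i(\rho)$.

\subsection{Conditional distributions of colors}

We work on the product of $(\Omega,\mu)$ with the finite probability space just described, and write $\E$ for the expectation. For $j<k<l\le L$ define
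\[
W_{kl}=F_k(2m_km_l),\qquad Z_{jkl}=F_j(2m_jm_k+2m_km_l).
\]
These record the colors of a vertex and of its $j$-th neighbor. Therefore
\begin{equation}\label{eq:proper}
Z_{jkl}\cdot W_{kl}=0.
\end{equation}

Let $\cF_k$ be the $\sigma$-algebra of sets whose sections in $\Omega$ are $I_k$-invariant and depend only on $(b_i,\xi_i)_{i\le k}$. Since the ideals $I_k$ decrease, $\cF_1\subset\dots\subset\cF_L$. Conditional expectation on $\cF_k$ amounts to applying $\Pi_{I_k}$ and averaging over the other random variables. Put
\[
P_{jkl}=\E(Z_{jkl}\mid\cF_k).
\]
Almost surely, $P_{jkl}$ is a probability vector in $\R^r$.

The first lemma says that $\cF_k$ barely distinguishes $Z_{kll'}$ from $W_{kl}$.

\begin{lemma}\label{lem:tail}
Let $k<l<l'$, and let $P$ be an $\cF_k$-measurable probability vector. Then
\[
\E(P\cdot Z_{kll'})=\E(P\cdot W_{kl})+O(\delta).
\]
\end{lemma}

\begin{proof}
As a function on $\Omega$, $P$ is $I_k$-invariant. Thus $\langle P,F_k(\rho)\rangle$ depends on $\rho$ only modulo $I_k$. Note that $g_kX^{2K}\in I_k$. By \eqref{eq:tail} and \eqref{eq:id1},
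\[
\langle P,W_{kl}\rangle=\langle P,F_k(2g_k\beta_kX^lb_l)\rangle,\qquad
\langle P,Z_{kll'}\rangle=\langle P,F_k(2g_k\beta_kX^l\tilde b_l)\rangle.
\]
None of $P,F_k,g_k,\beta_k$ depends on $b_l$. Fix the variables $\xi_i$ and apply Lemma \ref{lem:triangular} to the map \eqref{eq:map1}.
\end{proof}

The second lemma says that the colors of two neighbors are nearly uncorrelated, given $\cF_k$.

\begin{lemma}\label{lem:orth}
If $i<j<k<l$, then $\E\bigl((Z_{ikl}-P_{ikl})\cdot(Z_{jkl}-P_{jkl})\bigr)=O(\delta)$.
\end{lemma}

\begin{proof}
The left side equals $\E(Z_{ikl}\cdot Z_{jkl})-\E(P_{ikl}\cdot P_{jkl})$. We estimate the two terms separately.

Let $h=2(m_i-m_j)X^KD_k$ and $\Pi=\Pi_{hR}$. Since $\ord(h)=K+i$ and $(m_i-m_j)^*\mid D_k$, we have $I_k\subset hR$. For $\nu\in\{i,j\}$ and $a,b\in U$, put
\[
\rho_\nu(a,b)=2g_kX^ka\,(m_\nu+X^lb).
\]
Because $m_\nu\equiv\beta_\nu\pmod{X^K}$, we have
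\begin{equation}\label{eq:rho}
\rho_\nu(a,b)\equiv2g_kX^ka\,(\beta_\nu+X^lb)\pmod{I_k}.
\end{equation}
For $a,b,c\in U$ define
\[
G(a,b,c)=\bigl\langle\Pi F_i(\rho_i(a,b)),\ \Pi F_j(\rho_j(a,c))\bigr\rangle.
\]
This function is bounded by $1$. Apart from its arguments, it depends only on the random variables of index less than $k$.

By \eqref{eq:mk} and \eqref{eq:tail},
\begin{equation}\label{eq:Z}
Z_{\nu kl}=T_\eta\,F_\nu\bigl(\rho_\nu(b_k,b_l)+2m_\nu X^KD_k\xi_k\bigr),\qquad \eta=2m_km_l-2g_k\beta_k\beta_l\in I_k.
\end{equation}
The element $\eta$ is the same for $\nu=i$ and $\nu=j$. So the invariance of $\mu$ gives
\[
\langle Z_{ikl},Z_{jkl}\rangle=\bigl\langle T_{h\xi_k}F_i(\rho_i(b_k,b_l)),\ F_j(\rho_j(b_k,b_l))\bigr\rangle.
\]
Averaging over $\xi_k$ and using \eqref{eq:Xi}, we obtain
\begin{equation}\label{eq:ZZ}
\E(Z_{ikl}\cdot Z_{jkl})=\E\,G(b_k,b_l,b_l)+O(\delta).
\end{equation}

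Next, \eqref{eq:proj} and \eqref{eq:Z} show that
\[
P_{\nu kl}=\E_{b\in B}\,\Pi_{I_k}F_\nu\bigl(\rho_\nu(b_k,b)+2m_\nu X^KD_k\xi_k\bigr).
\]
Using $b_l$ and $b'$ as the two averaging variables, we get
\[
\E(P_{ikl}\cdot P_{jkl})=\E\,\bigl\langle T_{h\xi_k}F_i(\rho_i(b_k,b_l)),\ \Pi_{I_k}F_j(\rho_j(b_k,b'))\bigr\rangle.
\]
Now \eqref{eq:Xi} and the identity $\Pi\,\Pi_{I_k}=\Pi$ yield
\begin{equation}\label{eq:PP}
\E(P_{ikl}\cdot P_{jkl})=\E\,G(b_k,b_l,b')+O(\delta).
\end{equation}

Finally, $\Pi F_\nu(\rho)$ depends on $\rho$ only modulo $I_k$. Hence \eqref{eq:id2} and \eqref{eq:rho} give
\[
G(b_k,b_l,b')=G(\tilde b_k,\tilde b',\tilde b').
\]
By Lemma \ref{lem:triangular}, applied to the map \eqref{eq:map2},
\[
\E\,G(b_k,b_l,b')=\E\,G(b_k,b',b')+O(\delta)=\E\,G(b_k,b_l,b_l)+O(\delta).
\]
Comparing \eqref{eq:ZZ} with \eqref{eq:PP} completes the proof.
\end{proof}

We can now show that the assumed coloring does not exist.

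\begin{proof}[Proof of Proposition \ref{prop:local}]
We bound the sum
\[
S=\sum_{1\le j<k<l<l'\le L}\E(P_{jkl}\cdot P_{kll'})
\]
from both sides. Fix $k<l<l'$. Since $P_{jkl}$ is $\cF_l$-measurable, Lemma \ref{lem:tail} and \eqref{eq:proper} give
\[
\E(P_{jkl}\cdot P_{kll'})=\E(P_{jkl}\cdot Z_{kll'})=\E\bigl((P_{jkl}-Z_{jkl})\cdot W_{kl}\bigr)+O(\delta).
\]
By Lemma \ref{lem:orth},
\[
\E\Bigl|\sum_{j<k}(P_{jkl}-Z_{jkl})\Bigr|^2\le L+O(L^2\delta)=O(L).
\]
As $|W_{kl}|=1$, the Cauchy--Schwarz inequality shows that the sum over $j$ contributes $O(L^{1/2})$. Thus $S=O(L^{7/2})$.

For the lower bound, fix a point of the probability space at which every $P_{jkl}$ is a probability vector. Color each triple $j<k<l$ by the index of a coordinate of $P_{jkl}$ that is at least $1/r$. By Ramsey's theorem there is $n=n(r)$ such that any $n$ indices include four, $j<k<l<l'$, for which $(j,k,l)$ and $(k,l,l')$ have the same color. For these four indices, $P_{jkl}\cdot P_{kll'}\ge r^{-2}$. By double counting, for $L\ge n$ there are at least $\binom L4/\binom n4$ such quadruples. All terms of $S$ are nonnegative, so
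\[
S\ge r^{-2}\binom L4\Big/\binom n4.
\]
The two bounds are incompatible when $L$ is large.
\end{proof}

\section{A polynomial van der Waerden theorem with divisibility constraints}\label{sec:vdw}

In this section we fix $E\in R$ with $E(0)\ne0$.

\begin{definition}\label{def:constraint}
A \emph{modulus} is a nonzero $M\in XR$ coprime to $E$. An \emph{$M$-constraint} is a finite set $\cA$ of pairs $(u,\sigma)\in R\times R[\theta]$ whose first entries $u$ are distinct and nonzero, and have all their prime factors among those of $ME$.

A pair $(s,\theta)\in MR\times MR$ \emph{satisfies} $\cA$ if $\theta\ne0$ and the following hold for every $(u,\sigma)\in\cA$:
\begin{enumerate}
\item[(a)] $\theta+u$ is nonzero and coprime to $E$;
\item[(b)] $\ord_\pi\bigl(s+\sigma(\theta)\bigr)\ge2\ord_\pi(\theta+u)$ for every prime $\pi\nmid M$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:vdw}
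Let $\cY$ be a finite set of polynomials in $R[\theta]$ with zero constant term. Let $M$ be a modulus and let $\cA_1,\dots,\cA_r$ be $M$-constraints. For every $r$-coloring of $MR$ there are a color $c$ and a pair $(s,\theta)$ satisfying $\cA_c$ such that $s$ and all $s+Y(\theta)$, $Y\in\cY$, have color $c$.
\end{proposition}

\begin{proof}
Call such a pair $(s,\theta)$ a \emph{solution}. We may discard the zero polynomial from $\cY$. The \emph{weight} of $\cY$ is the sequence $(w_1,w_2,\dots)$, where $w_e$ is the number of distinct leading coefficients of the members of degree $e$ in $\theta$. Two weights are compared at the largest index where they differ. This is a well-ordering, and we induct on the weight, for all $r$, $M$ and constraints at once.

\medskip
\noindent\textbf{Case 1:} $\cY=\varnothing$. For $c=1,\dots,r$ in turn, choose $\theta_c=a_cM$ with $a_c\in\Q\setminus\{0\}$. We require that each $\theta_c+u$, for $(u,\sigma)\in\cA_c$, be nonzero and not divisible by any prime $\pi\nmid M$ of the following kinds:
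\begin{itemize}
\item the prime factors of $E$;
\item the prime factors of the differences of distinct first entries of $\cA_c$;
\item the prime factors of $\theta_{c'}+u'$, where $c'<c$ and $(u',\sigma')\in\cA_{c'}$.
\end{itemize}
These are finitely many conditions, and each excludes at most one value of $a_c$. After these choices, a prime $\pi\nmid M$ divides $\theta_c+u$ for at most one pair $(c,u)$. By the Chinese remainder theorem there is $s\in MR$ such that $(s,\theta_c)$ satisfies $\cA_c$ for every $c$. Taking $c$ to be the color of $s$ gives a solution.

\medskip
\noindent\textbf{Case 2:} $\cY\ne\varnothing$. Multiplying $M$ by a power of $X$, we may assume that $\deg M>\deg u$ for every first entry $u$ of the given constraints.

A \emph{focus of order $j$} consists of $f,d_1,\dots,d_j\in MR$ and distinct colors $c_1,\dots,c_j$ such that, for each $i$, the pair $(f,d_i)$ satisfies $\cA_{c_i}$ and all $f+Y(d_i)$, $Y\in\cY$, have color $c_i$. The $d_i$ are necessarily nonzero and distinct. If $f$ has color $c_i$, then $(f,d_i)$ is a solution. In particular a focus of order $r$ yields a solution, so it suffices to prove the following.

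\begin{claim}
For $0\le j\le r$, every $r$-coloring of $MR$ has a solution or a focus of order $j$.
\end{claim}

This is trivial for $j=0$. Assume it for some $j<r$. By compactness there are finite sets $C,\cD\subset MR$ such that every $r$-coloring of $C$ has a solution or a focus of order $j$ whose points all lie in $C$ and whose parameters ($\theta$ or the $d_i$) lie in $\cD$. Put
\[
M'=X^eM\prod(d+u)^2.
\]
Here the product runs over those $d\in\cD$ and first entries $u$ for which $d+u$ is nonzero and coprime to $E$, and $e\in\N$ exceeds the degrees of all elements of $\cD$. Then $M'$ is a modulus.

Fix an $r$-coloring of $MR$ with no solution. Color each $w\in M'R$ by its \emph{pattern}, which is the coloring of $C$ that gives $b$ the color of $w+b$. A pattern that occurs contains no solution $(s,\theta)$ with $\theta\in\cD$, since otherwise $(w+s,\theta)$ would be a solution in $MR$. So in each such pattern we may select a focus $f,d_1,\dots,d_j$, with colors $c_1,\dots,c_j$, and the color $c_0$ of $f$ in the pattern differs from all of these. Put $d_0=0$.

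Let $Y_0\in\cY$ have minimal degree. To the pattern we attach the set
\[
\cA'=\bigl\{\bigl(d_i+u,\ f-Y_0(\theta)+\sigma(d_i+\theta)\bigr):\ 0\le i\le j,\ (u,\sigma)\in\cA_{c_i}\bigr\}.
\]
Its first entries are distinct, because the $d_i$ are distinct multiples of $M$ and $\deg u<\deg M$. They are nonzero, and their prime factors divide $M'E$. Thus $\cA'$ is an $M'$-constraint. Let
\[
\cY'=\{Y(d+\theta)-Y(d)-Y_0(\theta):\ Y\in\cY,\ d\in\cD\cup\{0\}\}.
\]
The polynomial $Y(d+\theta)-Y(d)$ has the same leading term as $Y$. So passing from $\cY$ to $\cY'$ leaves the entries of the weight above $\deg Y_0$ unchanged, and lowers the entry at $\deg Y_0$ by one. The induction hypothesis therefore applies to $\cY'$. It gives $w,\theta\in M'R$ such that $w$ and all $w+Y'(\theta)$, $Y'\in\cY'$, have the same pattern, and $(w,\theta)$ satisfies the constraint $\cA'$ of that pattern.

Let $f,d_0,\dots,d_j$ and $c_0,\dots,c_j$ be the data of this pattern, and set
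\[
f'=w+f-Y_0(\theta),\qquad d_i'=d_i+\theta\quad(0\le i\le j).
\]
We check that these form a focus of order $j+1$. For $Y\in\cY$ we have
\[
f'+Y(d_i')=\bigl(w+Y'(\theta)\bigr)+\bigl(f+Y(d_i)\bigr)
\]
for some $Y'\in\cY'$, so this element has color $c_i$. Also $d_i'\ne0$, since $\deg\theta\ge e$.

It remains to verify (a) and (b) for $(f',d_i')$ and $(u,\sigma)\in\cA_{c_i}$. Condition (a), and condition (b) at the primes not dividing $M'$, hold because $(w,\theta)$ satisfies $\cA'$. Suppose that $\pi\mid M'$ and $\pi\nmid M$. If $i=0$, then $\pi\nmid u$ because $\pi\nmid ME$. Hence $\pi\nmid\theta+u$, and (b) is trivial. If $i\ge1$, then $(d_i+u)^2\mid M'$, and
\[
d_i'+u\equiv d_i+u,\qquad f'+\sigma(d_i')\equiv f+\sigma(d_i)\pmod{M'}.
\]
So $\ord_\pi(d_i'+u)=\ord_\pi(d_i+u)$, and (b) is inherited from $(f,d_i)$. This proves the claim and the proposition.
\end{proof}

\section{Second correspondence principle}\label{sec:second}

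We now show that restricting to integral vertices does not lower the chromatic number.

\begin{proposition}[Second correspondence principle]\label{prop:transfer}
If the subgraph of $\cG$ induced by the integral vertices is $r$-colorable, then so is $\cG$.
\end{proposition}

\begin{proof}
Let $H_0$ be a finite subgraph of $\cG$. Let $n$ be the largest depth of its vertices, and let $E$ be the product of $t^*$ over all ratios $t$ of their chains. For $0\le k\le n$, let $\cG_k$ be the subgraph induced by the vertices $(\bfm,\rho)$ of depth $l\le n$ such that
\begin{enumerate}
\item[(i)] the ratios $t_i$ with $i\le k$ are coprime to $E$;
\item[(ii)] all prime factors of the ratios $t_i$ with $i>k$ divide $XE$;
\item[(iii)] $m_{\min(k,l)}^2$ divides $\rho$.
\end{enumerate}
Then $H_0\subset\cG_0$, and the vertices of $\cG_n$ are integral. By compactness it suffices to prove the following for $0\le k<n$: if $\cG_{k+1}$ has a proper $r$-coloring $\chi$, then every finite subgraph $H$ of $\cG_k$ is $r$-colorable.

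\medskip
\noindent\textbf{Step 1: choice of a perturbation.}
Call a vertex of $H$ \emph{shallow} if its depth is at most $k$, and \emph{deep} otherwise. Let $M$ be the product of $m_{\min(k,l)}^2$ over the vertices of $H$, multiplied by a power of $X$ so large that $\ord(M)>2\ord(m_l)$ for each of them. By (i), $M$ is a modulus. If $w$ is shallow and $s\in MR$, then $w+s$ is a vertex of $\cG_{k+1}$. We color each $s\in MR$ by the finite tuple $(\chi(w+s))_{w\text{ shallow}}$.

Put two deep vertices in the same \emph{class} if they share $m_1,\dots,m_{k+1}$ and their positions are congruent modulo $m_{k+1}^2$. For each class $a$, let $\rho_a$ be the position of one of its vertices. Let $u_a$ be a nonzero rational multiple of its ratio $t_{k+1}$, with the multiples chosen so that the $u_a$ are distinct. By (ii), the set $\cA=\{(u_a,\rho_a)\}_a$ is an $M$-constraint.

For a deep vertex $v=(\bfm,\rho)$ of depth $l$ and class $a$, put $\kappa_a=1+\theta/u_a$ and
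\[
Q_v(\theta)=(\kappa_a^2-1)(\rho-\rho_a),\qquad Y_{v,j}(\theta)=Q_v(\theta)+2(\kappa_a-1)m_jm_l\quad(1\le j\le k).
\]
Since $u_a^2\mid\rho-\rho_a$ and $u_a\mid m_l$, these are elements of $R[\theta]$ with zero constant term. We apply Proposition \ref{prop:vdw} with the constraint $\cA$ for every color. It gives a pair $(s,\theta)$ satisfying $\cA$ such that
\begin{equation}\label{eq:recur}
\chi\bigl(w+s+Y_{v,j}(\theta)\bigr)=\chi(w+s)
\end{equation}
for all shallow $w$, all deep $v$ and all $1\le j\le k$.

\medskip
\noindent\textbf{Step 2: a map from $H$ to $\cG_{k+1}$.}
For shallow $w$ let $\phi(w)=w+s$. For deep $v$ as above, let
\[
\phi(v)=\bigl((m_1,\dots,m_k,\kappa_am_{k+1},\dots,\kappa_am_l),\ \rho+s+Q_v(\theta)\bigr).
\]
Only the ratio $t_{k+1}$ has changed, and the new ratio is a nonzero rational multiple of $\theta+u_a$. It is coprime to $E$ by Definition \ref{def:constraint}(a). It has the same order at $X$ as the old one, because $M\mid\theta$. Since $s$ and $Q_v(\theta)$ lie in $MR$, it follows that $\phi(v)$ is a vertex of $\cG$ satisfying (i) and (ii) with $k+1$ in place of $k$.

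For (iii), write the position of $\phi(v)$ as $s+\rho_a+\kappa_a^2(\rho-\rho_a)$. The last term is divisible by $(\kappa_am_{k+1})^2$. So we must show that
\[
m_k^2(\theta+u_a)^2\mid s+\rho_a,
\]
and we check this one prime $\pi$ at a time.
\begin{itemize}
\item If $\pi\nmid M$, then $\pi\nmid m_k$, and Definition \ref{def:constraint}(b) applies.
\item If $\pi=X$, then $\ord(s)$ and $\ord(\rho_a)$ both exceed $2\ord(m_{k+1})=\ord\bigl(m_k^2(\theta+u_a)^2\bigr)$.
\item If $\pi\mid M$ and $\pi\neq X$, then $\pi\nmid XE$, so $\pi\nmid u_a$. As $\pi\mid\theta$, we get $\pi\nmid\theta+u_a$. It remains to note that $m_k^2$ divides both $s$ and $\rho_a$.
\end{itemize}
Thus $\phi(v)$ is a vertex of $\cG_{k+1}$.

\medskip
\noindent\textbf{Step 3: $\chi\circ\phi$ is a proper coloring of $H$.}
Consider an edge of $H$ that joins a vertex $v$ of depth $l$ to its $j$-th neighbor $w$.

If $v$ is shallow, then so is $w$, and $\phi(w)=w+s$ is the $j$-th neighbor of $\phi(v)=v+s$.

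If $j>k$, then $m_{k+1}^2\mid 2m_jm_l$, so $v$ and $w$ lie in the same class $a$. The position of $\phi(w)$ exceeds that of $\phi(v)$ by $2(\kappa_am_j)(\kappa_am_l)$. Again $\phi(w)$ is the $j$-th neighbor of $\phi(v)$.

Finally, if $j\le k<l$, then the $j$-th neighbor of $\phi(v)$ is $w+s+Y_{v,j}(\theta)$. By \eqref{eq:recur}, it has the same color as $\phi(w)$.

In each case $\chi(\phi(v))\ne\chi(\phi(w))$, as required.
\end{proof}

\section{Diophantine pairs in partitions}\label{sec:proofs}

Fix $r\in\N$. By Propositions \ref{prop:local} and \ref{prop:transfer} and compactness, there is a finite subgraph $H$ of $\cG$ which is not $r$-colorable and whose vertices are all integral. For a vertex $v$ of $H$, write $m_v$ for the last entry of its chain. Consider the polynomials $x(v)$ and $m_v$, together with the polynomials $t$ that \eqref{eq:edge} attaches to the edges of $H$. They are finite in number and lie in $X\Q[X]$. Let $a\in\N$ be a common denominator of their coefficients. Replacing $a$ by a large multiple, we may assume that $m_v(a)\ne0$ and $|t(a)|\ge2$ for all of these $m_v$ and $t$.

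\begin{proof}[Proof of Theorem \ref{th:poly}]
Suppose the partition has $r$ cells. The substitution $X\mapsto aX$ carries all the polynomials above into $X\Z[X]$ and preserves \eqref{eq:edge}. Color each vertex $v$ of $H$ by the cell containing the image of $x(v)$. Some edge is monochromatic, and it provides $x$ and $t$. The two polynomials are distinct, since $x(1-t^2)=2t$ is impossible for nonconstant $t$, by comparison of degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q=\prod_v m_v(a)^2$. For $n\in\N$ and a vertex $v$ of $H$, define the integer
\[
x_v(n)=x(v)(a)+\frac{q}{m_v(a)^2}\,n.
\]
Let $v,w$ be an edge of $H$ as in \eqref{eq:edge}. Since $m_v=tm_w$, we have
\[
x_w(n)=t(a)^2x_v(n)+2t(a).
\]
By \eqref{eq:identity}, $x_v(n)x_w(n)+1$ is a perfect square. There is $n_0$, depending only on $r$, such that for $n\ge n_0$ all $x_v(n)$ lie in $[1,2qn]$ and $x_v(n)<x_w(n)$ for every such edge. Thus $v\mapsto x_v(n)$ is a homomorphism from $H$ to a Diophantine graph, and that graph has chromatic number greater than $r$.

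Now let $\N=\bigcup_{i=1}^rA_i$. For each $n$ with $n_0\le n\le N/(2q)$, some edge of $H$ is mapped into a single cell. If $H$ has $e$ edges and $N$ is large in terms of $r$, then the same edge and the same cell occur for at least $N/(4qer)$ values of $n$. These values give distinct pairs, because each $x_v(n)$ is strictly increasing in $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:h}]
Define a new coloring of $\N$ as follows. An even number $2u$ receives the cell of $hu$. An odd number receives one of two extra colors, according to its class modulo $4$. By Theorem \ref{th:main} and Remark \ref{rem:main}, there is a monochromatic Diophantine pair $\{2u,2u'\}$. Then $4uu'+1=(2k+1)^2$ for some $k\in\N$, and $x=hu$, $y=hu'$, $z=hk$ solve $xy=z(z+h)$.

For the equation $xy+h^2=z^2$, color $u$ by the cell of $hu$ and multiply a monochromatic Diophantine pair by $h$.
\end{proof}

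\section{Open questions}\label{sec:open}

Corollary \ref{cor:h} treats the equation $xy+n=z^2$ when $n$ is a nonzero square, and Remark \ref{rem:main} gives an obstruction when $n\equiv2\pmod4$. For the remaining $n$ the equation has an integer solution with $x=y$, so there is no obstruction from congruence classes. However, the analogue of \eqref{eq:identity} then involves $\sqrt n$.

\begin{question}
Let $n\not\equiv2\pmod4$ be an integer which is not a square. Does every finite partition of $\N$ have a cell containing distinct $x,y$ such that $xy+n$ is a square?
\end{question}

Our lower bound for the number of monochromatic pairs falls short of the total number of pairs by a logarithmic factor.

\begin{question}
Can $cN$ be replaced by $cN\log N$ in Theorem \ref{th:main}?
\end{question}

The proof uses compactness several times and gives no explicit bound on the size of the graphs.

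\begin{question}
How fast does the chromatic number of the Diophantine graph on $\{1,\dots,N\}$ tend to infinity?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHP} G. Batta, L. Hajdu and A. Pongr\'acz, \emph{On Diophantine graphs}, arXiv preprint, 2024.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BM} V. Bergelson and J. Moreira, \emph{Ergodic theorem involving additive and multiplicative groups of a field and $\{x+y,xy\}$ patterns}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 673--692.

\bibitem{DKKSW} J. Davies, C. Keller, L. Kleist, S. Smorodinsky and B. Walczak, \emph{A solution to Ringel's circle problem}, Proc. 38th International Symposium on Computational Geometry, 2022.

\bibitem{DujellaCount} A. Dujella, \emph{On the number of Diophantine $m$-tuples}, Ramanujan J. \textbf{15} (2008), 37--46.

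\bibitem{DujellaBook} A. Dujella, \emph{Diophantine $m$-tuples and Elliptic Curves}, Springer, 2024.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{FKM} N. Frantzikinakis, O. Klurman and J. Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi \textbf{13} (2025), Paper No. e5.

\bibitem{Furstenberg} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, \emph{There is no Diophantine quintuple}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6665--6709.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.

\bibitem{KS} A. Khalfalah and E. Szemer\'edi, \emph{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. \textbf{15} (2006), 213--227.

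\bibitem{Moreira} J. Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. (2) \textbf{185} (2017), 1069--1090.

\bibitem{Sarkozy} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. I}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\bibitem{Walters} M. Walters, \emph{Combinatorial proofs of the polynomial van der Waerden theorem and the polynomial Hales--Jewett theorem}, J. London Math. Soc. (2) \textbf{61} (2000), 1--12.

\end{thebibliography}

\end{document}
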